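\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Unobstructed Hodge loci and algebraic cycles on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
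Consider a Hodge class on a smooth complex hypersurface of degree $d$, with smooth Hodge locus and with an ideal of period relations having no generators of high degree. We prove that the class extends to a possibly singular hypersurface with one variable for each independent period relation of degree $d-1$. On fourfolds it follows that the class is algebraic, along its whole Hodge locus, when there are more than $d$ such relations and their syzygy bundle is semistable. The proof combines obstruction theory in negative degrees with rational connectedness.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=\{F=0\}\subset\PP^{2p+1}$ be a smooth complex hypersurface of degree $d\ge 3$ and dimension $2p\ge 4$, and let $\lambda\in H^{2p}(X,\Q)$ be a nonzero primitive Hodge class. Denote by $S$ the homogeneous coordinate ring of $\PP^{2p+1}$. The \emph{Hodge locus} of $\lambda$ is the germ at $F$ of the analytic subspace $V\subset S_d$ where $\lambda$ keeps type $(p,p)$. Through Griffiths' residues \cite{Gri}, $\lambda$ defines a linear form
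\[
\phi\colon S_{(p+1)d-2p-2}\to\C,\qquad
\phi(G)=\int_X\lambda\cup\operatorname{Res}\frac{G\,\Omega}{F^{p+1}},
\]
which we extend by zero to the other degrees. The \emph{period ideal} of $\lambda$ is
\[ I=\{A\in S\mid \phi(AS)=0\}, \]
and its elements are the \emph{period relations}. It contains the partial derivatives of $F$, and $I_d$ is the Zariski tangent space of $V$.

Bloch \cite{Bl} showed that the class of a semiregular subvariety stays algebraic along its Hodge locus. Iacono and Manetti \cite{IM} proved that the semiregularity map kills all obstructions when the normal bundle is extendable. This part of the theory is now available for coherent sheaves, perfect complexes and noncommutative varieties \cite{BF,BLM,Pri,Per}. The difficulty left is to find a cycle to which it applies. Markman's work on Weil classes \cite{Mar} shows both how much a semiregular object can give and how hard it is to construct one.

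One may therefore ask the converse question: can the deformation theory of a Hodge class \emph{produce} a cycle? Otwinowska \cite{Ot}, extending work of Green and Voisin on surfaces, proved that $\lambda$ is algebraic when $d$ is large and the codimension of $V$ is at most a fixed multiple of $d^p$. Maclean \cite{Mac} treated reduced Noether--Lefschetz loci with a period relation of degree less than $d/2$; see also \cite{MS}. In these results the support of the cycle is cut out by period relations of low degree, and the existence of such relations forces $V$ to be very large.

Here we use relations of degree $d-1$, and we regard them as new variables. We work under the following assumption.

\medskip
\textbf{Set-up:} \emph{the Hodge locus $V$ is smooth at $F$, and the period ideal $I$ is generated in degrees $\le pd-2p-2$.}
\medskip

Put $M=\dim I_{d-1}$. Since $X$ is smooth, $I_{d-1}$ has no base points, and we have the \emph{syzygy bundle}
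\[ \sK=\ker\bigl(I_{d-1}\otimes\Oh_X\to\Oh_X(d-1)\bigr). \]

\begin{mainthm}
Let $(X,\lambda)$ be as in the set-up.
\begin{enumerate}
\item The hypersurface $X$ is a linear section of a hypersurface $Y\subset\PP^{M-1}$ of degree $d$ which is not a cone, and $\lambda$ is the restriction of a Hodge class on a desingularization of $Y$. The linear sections of $Y$ close to $X$ belong to $V$, and they fill a submanifold of $V$ of codimension at most $(1+\frac1p)\binom{d+2p}{2p}$.
\item Assume that $\sK(1)$ is ample on some smooth complete intersection curve in $X$. Then $Y$ is rationally connected, and $\lambda$ is supported on a divisor on every hypersurface of $V$.
\end{enumerate}
\end{mainthm}

A Hodge class of degree four which is supported on a divisor is algebraic. For fourfolds we thus obtain the Hodge conjecture for $\lambda$, together with its variational form.

\begin{maincor}
Let $X\subset\PP^5$ and $\lambda\in H^4(X,\Q)$ be as in the set-up. Then $\lambda$ is algebraic, on $X$ and on every hypersurface of $V$, in each of the following cases:
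\begin{enumerate}
\item[(a)] $\dim I_{d-1}>d$ and $\sK$ is slope semistable;
\item[(b)] $I_{d-1}$ cuts out a complete linear system on some smooth plane section of $X$.
\end{enumerate}
\end{maincor}

The Hodge conjecture holds for fourfolds in $\PP^5$ when the number of variables exceeds the degree \cite{CM}. Condition (a) is the same inequality, with $\dim I_{d-1}$ in place of the number of variables. Nothing in (a) or (b) requires $V$ to be large. In Example~\ref{ex.pfaffian} the set-up and (b) hold with $\dim V<12d^2$, whereas $\dim S_d$ grows like $d^5/120$.

Without any positivity assumption there is still a structure theorem for fourfolds (Theorem~\ref{thm.dichotomy}). If $\lambda$ is not algebraic then, along a submanifold of codimension $O(d^4)$ in $V$ and modulo algebraic classes, it is pulled back from one fixed non-uniruled variety of dimension at most $d-2$.

The proof has two steps.
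\begin{enumerate}
\item Extensions of $X$ are deformations of negative degree of its affine cone. We map those which preserve $\lambda$ to the deformations of degree zero, which are unobstructed by assumption. As in \cite{IM}, the induced map on obstruction spaces kills every obstruction. The condition on the generators of $I$ says that this map is injective, so it plays the role of semiregularity.
\item Along $X$, the tangent bundle of $Y$ is a quotient of $\sK(1)$. The theorem of Bogomolov and McQuillan then gives rational connectedness, with no information needed on the singularities of $Y$. The cycle comes from the decomposition of the diagonal of Bloch and Srinivas.
\end{enumerate}
The link between extensions and deformations of negative degree is due to Pinkham \cite{Pin}. The hypersurface $Y$ is modelled on the universal extensions of canonical curves of Wahl and of Ciliberto, Dedieu and Sernesi \cite{Wa,CDS}.

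These results fall short of the Hodge conjecture, and of the variational Hodge conjecture, for hypersurfaces. Both conditions in the set-up are real restrictions, and for $p\ge 3$ we obtain only a supporting divisor. The corollary is a criterion, and we do not exhibit an explicit class satisfying it whose algebraicity was open.

\subsection*{Content of the paper}
Section~\ref{sec.periods} collects the properties of the period ideal. In Section~\ref{sec.obstructions} we develop the obstruction theory in negative degrees and construct the equation of $Y$. In Section~\ref{sec.class} we extend the class $\lambda$, and in Section~\ref{sec.rc} we study rational curves on $Y$. The main theorem and its corollary are proved in Section~\ref{sec.proof}.

\subsection*{Notation}
We work over $\C$. Cohomology and Chow groups have rational coefficients. A class is \emph{supported on a divisor} if it vanishes on a dense Zariski open subset. We put
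\[ N=2p+2,\qquad S=\C[x_1,\dots,x_N],\qquad \tau=pd-N, \]
and $\Omega=\sum_i(-1)^{i-1}x_i\,dx_1\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_N$. The Jacobian ideal of $F$ is denoted by $J$. The germ $V$ is identified with a sufficiently small representative. For $F'$ close to $F$, we write $X'=\{F'=0\}$ and denote by $\lambda'$ the parallel transport of $\lambda$. The smooth locus of a variety $Y$ is $Y_{\sm}$. Desingularizations are projective and are isomorphisms over the smooth locus.

\section{Review of periods and Hodge loci}\label{sec.periods}

Let $\gamma$ be the tube over a cycle Poincar\'e dual to $\lambda$. It is a compact cycle in $\PP^{2p+1}\setminus X$, and it also represents the tube over $\lambda'$ when $F'$ is close to $F$. We normalize it so that integration over $\gamma$ equals the pairing of the residue with $\lambda$. For $u\in S[1/F]$, with homogeneous component $u_{-N}$ of degree $-N$, we write
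\[ \int u=\int_\gamma u_{-N}\,\Omega . \]
Thus $\phi(G)=\int G/F^{p+1}$. We use two facts from \cite{Gri}:
\begin{enumerate}
\item[(P1)] $\int\partial u/\partial x_i=0$ for every $u\in S[1/F]$;
\item[(P2)] $\lambda'$ lies in the $m$-th step of the Hodge filtration if and only if $\int_\gamma G\Omega/F'^{\,m}=0$ for every $G\in S_{md-N}$.
\end{enumerate}
By (P2) the form $\phi$ is nonzero, and the analytic space $V$ is defined by the equations
\begin{equation}\label{eq.locus}
\int_\gamma\frac{G\,\Omega}{F'^{\,p}}=0,\qquad G\in S_\tau .
\end{equation}

\begin{lemma}\label{lem.ideal}
The period ideal has the following properties:
\begin{enumerate}
\item for every $k$, the form $\phi$ induces a perfect pairing between $(S/I)_{\tau+k}$ and $(S/I)_{d-k}$;
\item $J\subset I$;
\item the Zariski tangent space of $V$ at $F$ is $I_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item restates the definition of $I$, since $\phi$ is concentrated in degree $\tau+d$. By (P1) and \eqref{eq.locus},
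\[ p\,\phi\Bigl(G\,\frac{\partial F}{\partial x_i}\Bigr)=\int\frac{\partial G/\partial x_i}{F^p}=0, \]
which proves the second. The derivative of the left side of \eqref{eq.locus} in a direction $A\in S_d$ is $-p\,\phi(GA)$, which proves the third.
\end{proof}

The second condition of the set-up can be written as
\begin{equation}\label{eq.generation}
I_{\tau+k}=S_kI_\tau\qquad\text{for every }k\ge 1 .
\end{equation}
Since $I_{\tau+k}=S_{\tau+k}$ for $k>d$, it is enough to check this for $k\le d+1$.

\begin{lemma}\label{lem.open}
If $(X,\lambda)$ satisfies the set-up, then so does $(X',\lambda')$ for every $F'\in V$. The components $I'_{d-1}$ of the corresponding period ideals form a holomorphic vector bundle on $V$.
\end{lemma}

\begin{proof}
Each component of $I'$ is the kernel of a matrix depending holomorphically on $F'$, so its dimension is upper semicontinuous. Since $V$ is smooth, $\dim I'_d$ is constant. By duality $\dim I'_\tau$ is constant too, and hence $\dim S_kI'_\tau$ is lower semicontinuous. Near $F$ we obtain
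\[ \dim S_kI_\tau\le\dim S_kI'_\tau\le\dim I'_{\tau+k}\le\dim I_{\tau+k}. \]
By \eqref{eq.generation} all these numbers are equal. So \eqref{eq.generation} holds for $I'$ and $\dim I'_{\tau+1}$ is constant. By duality $\dim I'_{d-1}$ is constant.
\end{proof}

\begin{lemma}\label{lem.growth}
We have $\dim I_d-\dim I_{d-1}\le\bigl(1+\frac1p\bigr)\binom{d+2p}{2p}$.
\end{lemma}

\begin{proof}
Put $h(k)=\dim(S/I)_k$. We first recall the inequality
\begin{equation}\label{eq.density}
(k+1)\,h(k+1)\le(k+N)\,h(k).
\end{equation}
Fix a monomial order, so that $h$ counts the monomials outside the initial ideal. Let each such monomial $x^\beta$ of degree $k+1$ give weight $\beta_i$ to its divisor $x^\beta/x_i$. It gives total weight $k+1$, while a monomial $x^\alpha$ of degree $k$ receives at most $\sum_i(\alpha_i+1)=k+N$. This proves \eqref{eq.density}.

Take $k=\tau$. Since $h(\tau)=h(d)$, $h(\tau+1)=h(d-1)$ and $\tau+N=pd$, we get
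\[ h(d-1)-h(d)\le\frac{N-1}{pd}\,h(d-1)\le\frac{N-1}{pd}\dim S_{d-1}=\frac1p\binom{d+2p}{2p}. \]
It remains to add $\dim S_d-\dim S_{d-1}=\binom{d+2p}{2p}$.
\end{proof}

\begin{example}\label{ex.pfaffian}
Let $p=2$ and $d\ge5$, and let $F$ be the Pfaffian of a general skew-symmetric $2d\times2d$ matrix of linear forms on $\PP^5$. Then $X$ is smooth, and the cokernel of the matrix $\Oh(-1)^{2d}\to\Oh^{2d}$ is a rank two bundle $E$ on $X$ with $c_1(E)=(d-1)H$, where $H$ is the hyperplane class \cite{Be}. Let $\lambda$ be the primitive part of $c_2(E)$.

The class $\lambda$ is nonzero. Otherwise the Chern roots of $E$ would be $(\frac{d-1}2\pm u)H$ with $u^2\in\Q$, and Riemann--Roch for the inclusion of $X$ would give
\[ \cosh(uH)\equiv\frac{d\,\sinh(H/2)}{\sinh(dH/2)}\pmod{H^5}. \]
The coefficients of $H^4$ in the logarithms of the two sides are $-u^4/12\le 0$ and $(d^4-1)/2880>0$, a contradiction.

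Let $P$ be the ideal of submaximal Pfaffians. It has $d(2d-1)$ generators of degree $d-1$, and $S/P$ is an Artinian Gorenstein ring with socle in degree $3d-6=\tau+d$ \cite{JP}. Varying the matrix gives a family inside $V$ whose differential has image $P_d$. Hence $P_d\subset I_d$, and then $P\subset I$ by Lemma~\ref{lem.ideal}(1). The two Gorenstein ideals have the same socle degree, so $P=I$. Therefore $V$ is smooth of dimension less than $12d^2$, and the set-up holds because $d-1\le 2d-6$.

Condition (b) of the corollary also holds. It is enough to find one matrix on $\PP^2$ whose submaximal Pfaffians span the forms of degree $d-1$. Take $\bigl(\begin{smallmatrix}0&B\\-B&0\end{smallmatrix}\bigr)$ with $B$ general symmetric. Its Pfaffians include, up to sign, the $\binom{d+1}2$ cofactors of $B$. These are linearly independent, because the cofactors of the generic symmetric matrix minimally generate a perfect ideal of codimension three.
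\end{example}

\section{Extensions and their obstructions}\label{sec.obstructions}

Let $y=(y_1,\dots,y_m)$ be new variables of degree one.

\begin{definition}
An \emph{extension} of $F$ is a homogeneous polynomial $\Phi\in S[y]$ of degree $d$ such that $\Phi(x,0)=F$.
\end{definition}

Given an extension, expand
\[ \Phi^{-p}=\sum_\alpha u_\alpha\,y^\alpha\in S[1/F][[y]]. \]
Each $u_\alpha$ is homogeneous of degree $-pd-|\alpha|$. For every $k\ge0$ we define
\[
\Pi_k(\Phi)\colon S_{\tau+k}\to\C[y]_k,\qquad
\Pi_k(\Phi)(G)=\sum_{|\alpha|=k}y^\alpha\int Gu_\alpha .
\]

\begin{definition}
The extension $\Phi$ \emph{preserves $\lambda$ to order $k$} if $\Pi_j(\Phi)=0$ for every $j\le k$. It \emph{preserves $\lambda$} if this holds for every $k$.
\end{definition}

Every extension preserves $\lambda$ to order $0$, by \eqref{eq.locus}. Suppose that $k\ge1$ and that $\Psi=\Phi+\sum_{|\alpha|=k}A_\alpha y^\alpha$, with $A_\alpha\in S_{d-k}$. Then $\Pi_j(\Psi)=\Pi_j(\Phi)$ for $j<k$, and
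\begin{equation}\label{eq.variation}
\Pi_k(\Psi)(G)=\Pi_k(\Phi)(G)-p\sum_{|\alpha|=k}\phi(GA_\alpha)\,y^\alpha .
\end{equation}
In particular, $F+\sum A_jy_j$ preserves $\lambda$ to order $1$ if and only if every $A_j$ lies in $I_{d-1}$.

If $\Phi$ preserves $\lambda$ to order $k-1$, we define its \emph{obstruction} as the restriction
\[ \ob_k(\Phi)=\Pi_k(\Phi)|_{I_{\tau+k}}\in\Hom(I_{\tau+k},\C[y]_k). \]

\begin{lemma}\label{lem.complete}
Assume that $\Phi$ preserves $\lambda$ to order $k-1$ and that $\ob_k(\Phi)=0$. Then there are $A_\alpha\in S_{d-k}$ such that $\Phi+\sum_{|\alpha|=k}A_\alpha y^\alpha$ preserves $\lambda$ to order $k$. If $k>d$, then $\Phi$ itself preserves $\lambda$ to order $k$.
\end{lemma}

\begin{proof}
The coefficient of $y^\alpha$ in $\Pi_k(\Phi)$ is a linear form on $(S/I)_{\tau+k}$. By Lemma~\ref{lem.ideal}(1) it equals $G\mapsto p\,\phi(GA_\alpha)$ for some $A_\alpha\in S_{d-k}$, which is zero when $k>d$. Now apply \eqref{eq.variation}.
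\end{proof}

Substituting linear forms in $x$ for the variables $y$ turns an extension into an ordinary deformation of $X$. This is the map from negative degrees to degree zero mentioned in the introduction.

\begin{lemma}\label{lem.substitution}
Let $\Phi$ be an extension, $b=(b_1,\dots,b_m)\in S_1^m$ and $G\in S_\tau$. For $tb$ small we have
\[
\int_\gamma\frac{G\,\Omega}{\Phi(x,tb(x))^p}=\sum_\alpha t^{|\alpha|}\int G\,b^\alpha u_\alpha .
\]
In particular, if $\Phi$ preserves $\lambda$, then $\Phi(x,b(x))\in V$ for every small $b$.
\end{lemma}

\begin{proof}
The expansion of the integrand converges uniformly on the compact cycle $\gamma$, so we may integrate term by term. The number $\int Gb^\alpha u_\alpha$ is the coefficient of $y^\alpha$ in $\Pi_{|\alpha|}(\Phi)(Gb^\alpha)$. It vanishes when $\Phi$ preserves $\lambda$.
\end{proof}

\begin{proposition}\label{prop.annihilation}
Assume that $V$ is smooth at $F$. If $\Phi$ preserves $\lambda$ to order $k-1$, then $\ob_k(\Phi)$ vanishes on $S_kI_\tau$.
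\end{proposition}

\begin{proof}
Fix $\ell\in S_1$ and $c\in\C^m$, and put $F_t=\Phi(x,t\ell c)\in S_d$. For $G\in S_\tau$, Lemma~\ref{lem.substitution} gives
\[
\int_\gamma\frac{G\,\Omega}{F_t^{\,p}}
=\sum_{j\ge0}t^j\,\Pi_j(\Phi)(G\ell^j)(c)
\equiv t^k\,\Pi_k(\Phi)(G\ell^k)(c)\pmod{t^{k+1}} .
\]
Thus $F_t$ defines a point of $V$ with values in $\C[t]/(t^k)$. Since $V$ is smooth, this point lifts to $\C[t]/(t^{k+1})$. In other words, there is $B\in S_d$ such that $F_t+t^kB$ satisfies \eqref{eq.locus} modulo $t^{k+1}$. This means that
\[ \Pi_k(\Phi)(G\ell^k)(c)=p\,\phi(GB)\qquad\text{for every }G\in S_\tau . \]
The right side vanishes for $G\in I_\tau$. The conclusion follows, because $c$ is arbitrary and the powers $\ell^k$ span $S_k$.
\end{proof}

\begin{theorem}\label{thm.extension}
In the set-up, there is an extension $\Phi$ of $F$ in $M$ variables $(x,y)$ which preserves $\lambda$, and whose $M$ partial derivatives restrict on $\{y=0\}$ to a basis of $I_{d-1}$.
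\end{theorem}

\begin{proof}
Put $m=M-N$, and complete the partial derivatives of $F$ to a basis of $I_{d-1}$ with forms $A_1,\dots,A_m$. The extension $F+\sum A_jy_j$ preserves $\lambda$ to order $1$. By Proposition~\ref{prop.annihilation} and \eqref{eq.generation}, every obstruction vanishes. We may therefore apply Lemma~\ref{lem.complete} for $k=2,3,\dots$ in turn. The terms linear in $y$ are never modified, and the polynomial does not change after the step $k=d$.
\end{proof}

\section{Extension of the cohomology class}\label{sec.class}

From now on $\Phi$ is as in Theorem~\ref{thm.extension}, and $Y=\{\Phi=0\}\subset\PP^{M-1}$. The partial derivatives of $\Phi$ are linearly independent, so $Y$ is not a cone. The singular locus of $Y$ does not meet the linear space $\{y=0\}$, because $X$ is smooth. Hence it has codimension at least $2p+1$ in $Y$, and $Y$ is irreducible. We fix a desingularization $\widetilde Y\to Y$ and regard $X$ as a subvariety of $\widetilde Y$.

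The $2p$-dimensional linear sections of $Y$ close to $X$ have equations $\Phi(x,b(x))=0$, with $b$ small. By Lemma~\ref{lem.substitution}, the class $\lambda$ remains Hodge on all of them. We show that it is in fact invariant under monodromy. The tool is the irreducibility of vanishing cohomology, in a form which allows singularities.

\begin{lemma}\label{lem.radon}
Let $Z\subset\PP^{N}$ be a hypersurface with isolated singularities. On the space of smooth hyperplane sections of $Z$, the local system $\mathbb H$ of cohomology groups of degree $2p$ has at most one nontrivial Jordan--H\"older factor.
\end{lemma}

\begin{proof}
By \cite[\S5]{Br}, see also \cite[Ch.~IV]{KW}, the zeroth perverse cohomology of the Radon transform gives an equivalence between perverse sheaves on $\PP^N$ and on the dual space, both taken modulo constant ones. The intersection complex of $Z$ is simple, so its transform has at most one nonconstant simple factor. A smooth hyperplane section lies in $Z_{\sm}$. Hence, on the open set of such sections, the transform restricts to $\mathbb H[N]$.
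\end{proof}

\begin{proposition}\label{prop.class}
There is a Hodge class $\Lambda\in H^{2p}(\widetilde Y)$ such that $\Lambda|_X=\lambda$.
\end{proposition}

\begin{proof}
If $M=N$, then $Y=X$. Assume $M>N$, and choose a general flag of linear sections $X'\subset Z\subset Y$, with $X'$ close to $X$ and $\dim Z=2p+1$. Then $Z$ has isolated singularities and $Z_{\sm}=Z\cap Y_{\sm}$.

The family of hyperplane sections of $Z$ has nonzero Kodaira--Spencer map at $X'$. Indeed, this is an open condition on the flag, so it is enough to check it for $X\subset Y\cap\{y_2=\dots=y_m=0\}$. There the Kodaira--Spencer classes are the products $\ell A_1\in(S/J)_d$ with $\ell\in S_1$. They are not all zero, since $A_1\notin J$ and the socle of $S/J$ lies in degree $N(d-2)>d-1$. By the infinitesimal Torelli theorem for hypersurfaces \cite{Gri}, the variation of Hodge structure $\mathbb H$ is not locally constant.

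By Deligne's semisimplicity and fixed part theorems \cite[\S4]{De2}, there is a decomposition of variations of Hodge structure
\[ \mathbb H=\mathbb H_{\mathrm{inv}}\oplus\mathbb H_{\mathrm{van}}, \]
where $\mathbb H_{\mathrm{inv}}$ is constant and $\mathbb H_{\mathrm{van}}$ is semisimple without invariants. By Lemma~\ref{lem.radon}, $\mathbb H_{\mathrm{van}}$ is irreducible.

The component of $\lambda'$ in $\mathbb H_{\mathrm{van}}$ is a Hodge class in a neighbourhood of $X'$. By analytic continuation, all its monodromy translates are Hodge classes everywhere. If it were nonzero, these translates would span $\mathbb H_{\mathrm{van}}$. Then $\mathbb H_{\mathrm{van}}$ would have type $(p,p)$ and $\mathbb H$ would be locally constant, a contradiction. So $\lambda'$ is invariant.

The total space of the family of hyperplane sections is birational to a projective bundle over a desingularization of $Z$. By the global invariant cycle theorem \cite[4.1.1]{De2}, $\lambda'$ is then the restriction of a class on that desingularization, hence of a class on $Z_{\sm}$. The Lefschetz theorem for general linear sections of smooth quasi-projective varieties \cite[II.1.2]{GM} says that
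\[ H^{2p}(Y_{\sm})\to H^{2p}(Z_{\sm}) \]
is an isomorphism, since $2p<\dim Z$. We obtain a class on $Y_{\sm}$ restricting to $\lambda'$ on $X'$, and therefore to $\lambda$ on $X$.

Finally, $H^{2p}(Y_{\sm})$ and $H^{2p}(\widetilde Y)$ have the same image in $H^{2p}(X)$ \cite[8.2.6]{De3}. Polarizable Hodge structures are semisimple, so $\lambda$ lifts to a Hodge class on $\widetilde Y$.
\end{proof}

\section{Rational curves on the extension}\label{sec.rc}

We need three known results.
\begin{enumerate}
\item[(R1)] A smooth projective variety whose tangent bundle is ample on some complete curve is rationally connected. This is the theorem of Bogomolov and McQuillan \cite{BM}, \cite[Theorem~1]{KST}, applied to the foliation with a single leaf.
\item[(R2)] Let $W,W'$ be smooth projective varieties and $\Gamma\in\CH^{\dim W'}(W\times W')$. If $\Gamma_*(w)=0$ in $\CH_0(W')$ for general $w\in W$, then every class in the image of $\Gamma^*\colon H^k(W')\to H^k(W)$ is supported on a divisor \cite{BS}, \cite[\S10.2]{Vo}.
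\item[(R3)] A Hodge class of degree four on a smooth projective variety is algebraic if it is supported on a divisor. Indeed, by \cite[8.2.8]{De3} and semisimplicity it is the Gysin image of a Hodge class of degree two on a desingularization of the divisor.
\end{enumerate}

\begin{proposition}\label{prop.rc}
If $\sK(1)$ is ample on a smooth curve $C\subset X$, then $\widetilde Y$ is rationally connected and $\lambda$ is supported on a divisor.
\end{proposition}

\begin{proof}
By the Euler sequence, the tangent bundle of $Y_{\sm}$ is a quotient of the kernel of the map $\Oh(1)^{\oplus M}\to\Oh(d)$ given by the partial derivatives of $\Phi$. On $X$ these derivatives form a basis of $I_{d-1}$. Hence there is an exact sequence
\[ 0\to\Oh_X\to\sK(1)\to T_{\widetilde Y}|_X\to0 . \]
So $T_{\widetilde Y}|_C$ is ample, and $\widetilde Y$ is rationally connected by (R1).

All points of $\widetilde Y$ are then rationally equivalent to a fixed point $o$. Let $\Gamma$ be the graph of the inclusion $X\subset\widetilde Y$ minus $X\times\{o\}$. It satisfies the hypothesis of (R2), and $\Gamma^*\Lambda=\lambda$ by Proposition~\ref{prop.class}.
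\end{proof}

When $Y$ is not rationally connected, its maximal rationally connected quotient takes the place of the point $o$.

\begin{theorem}\label{thm.dichotomy}
Let $X\subset\PP^5$ and $\lambda$ be as in the set-up, and assume that $\lambda$ is not algebraic. Then there are a smooth projective non-uniruled variety $R$, with $4\le\dim R\le d-2$, a dominant rational map $\rho\colon Y\dashrightarrow R$ and a Hodge class $\mu\in H^4(R)$ with the following property. For a general linear section $X'$ of $Y$ close to $X$, the map $\rho|_{X'}$ is generically finite onto its image, and $\lambda'-(\rho|_{X'})^*\mu$ is algebraic.
\end{theorem}

\begin{proof}
Choose a birational morphism $\widehat Y\to\widetilde Y$ on which the maximal rationally connected fibration becomes a morphism $\rho\colon\widehat Y\to R$ of smooth projective varieties. Its general fibre is rationally connected, and $R$ is not uniruled \cite{GHS}. We still write $\Lambda$ for the pullback of $\Lambda$ to $\widehat Y$.

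Let $\eta$ be a very ample class on $\widehat Y$. Let $s$ be the dimension of a general fibre of $\rho$, and let $e$ be its degree with respect to $\eta$. The operator $\alpha\mapsto\rho^*\rho_*(\eta^s\alpha)$ is induced by a correspondence which sends a general point $w$ to a zero-cycle of degree $e$ on the fibre through $w$. This zero-cycle is rationally equivalent to $ew$. Put $\mu=\frac1e\rho_*(\eta^s\Lambda)$. By (R2) and (R3), the class $\Lambda-\rho^*\mu$ is algebraic.

If $\dim R\le3$, then $\mu$ is algebraic, and so is $\lambda$. Hence $\dim R\ge4$. The tangent space of a general $X'$ at a general point is a general four-dimensional subspace of the tangent space of $Y$, so $\rho|_{X'}$ is generically finite onto its image. The strict transform of $X'$ in $\widehat Y$ is smooth. Restricting $\Lambda-\rho^*\mu$ to it and pushing forward to $X'$, we find that $\lambda'-(\rho|_{X'})^*\mu$ is algebraic.

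Suppose finally that $\dim R\ge d-1$. Take a very general point $w\in Y$ and a general linear section $W$ of $Y$ of dimension $d-1$ through $w$. Then $\rho|_W$ is an immersion at $w$. Now $W$ is a hypersurface of degree $d$ in $\PP^d$, hence a limit of Fano hypersurfaces, and so it contains a rational curve through $w$. The image of this curve is a rational curve through a very general point of $R$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of the main theorem]
The hypersurface $Y$ is given by Theorem~\ref{thm.extension}, and the extension of $\lambda$ by Proposition~\ref{prop.class}.

Consider the map
\[ \Hom(\C^N,\C^M)\to S_d,\qquad L\mapsto\Phi\circ L, \]
near the inclusion $x\mapsto(x,0)$. It takes values in $V$, by Lemma~\ref{lem.substitution} and because $V$ is invariant under linear changes of coordinates close to the identity. Its differential at the inclusion has image $S_1I_{d-1}$, whose dimension is at least $\dim I_{d-1}$. Since $\dim V=\dim I_d$, the bound on the codimension follows from Lemma~\ref{lem.growth}. This proves (1).

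Assume now that $\sK(1)$ is ample on a smooth curve $C\subset X$, cut out by forms $H_1,\dots,H_{2p-1}$. By Proposition~\ref{prop.rc}, $Y$ is rationally connected and $\lambda$ is supported on a divisor. By Lemma~\ref{lem.open}, every pair $(X',\lambda')$ with $F'\in V$ satisfies the set-up, and the syzygy bundles $\sK'$ form a holomorphic family. The same forms $H_i$ cut out smooth curves $C'\subset X'$. Ampleness is an open condition, so $\sK'(1)$ is ample on $C'$. Proposition~\ref{prop.rc}, applied to $(X',\lambda')$, completes the proof of (2).
\end{proof}

\begin{proof}[Proof of the corollary}
By (R3), it is enough to verify the ampleness hypothesis of the main theorem. Recall that a semistable bundle of positive degree on a smooth complex curve is ample \cite{Ha}.

In case (a) we have $c_1(\sK(1))=(M-d)H$, with $M-d>0$. By the theorem of Mehta and Ramanathan \cite{MR}, the restriction of $\sK(1)$ to a general complete intersection curve of large degrees is semistable. Hence it is ample.

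In case (b), let $C$ be the plane section, $g$ its genus and $L=\Oh_C(d-1)$. Since $I_{d-1}$ surjects onto $H^0(C,L)$, the bundle $\sK|_C$ is the direct sum of a trivial bundle and
\[ \sK_L=\ker\bigl(H^0(C,L)\otimes\Oh_C\to L\bigr). \]
We have $\deg L=d(d-1)\ge2g$, so $\sK_L$ is semistable \cite[Theorem~1.2]{Bu}. Its slope is $-\deg L/(\deg L-g)\ge-2$. Since $\Oh_C(1)$ has degree $d\ge3$, both summands of $\sK(1)|_C$ are ample.
\end{proof}

\begin{remark}
For a fixed pair $(X,\lambda)$, the set-up is used only to make the obstructions $\ob_k$ vanish. Sections~\ref{sec.class} and~\ref{sec.rc} apply to any extension which preserves $\lambda$ and whose partial derivatives restrict to a basis of a subspace of $I_{d-1}$. In that case $\sK$ is to be replaced by the syzygy bundle of this subspace.
\end{remark}

\end{document}
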